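\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\myQED}{\mbox{}\hfill{$\Box$}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rs}{\mathcal{R}_{\mathrm{s}}}
\newcommand{\Ra}{\mathcal{R}_{\mathrm{a}}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\KL}{D_{KL}}

\begin{document}

\title{Capacity of Resistive Random-Access Memory Channels by
Mutual Information Spectrum Analysis of Arbitrary Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity is determined for the resistive random-access memory
(ReRAM) channel with sneak-path interference and a bounded number of
selector failures. Song, Cai, Li, and Immink found the largest rates
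attainable with independent and identically distributed (i.i.d.)
inputs, and left open whether other inputs can do better. We prove
that they cannot, for both single- and across-array coding, at every
noise level and for every distribution of the number of failures. The
mutual information spectrum of an arbitrary input is first bounded by
the spectra of independent inputs with position-dependent biases. An
entropy inequality for four-cycles then shows that a constant bias is
optimal. For across-array coding on $N\times N$ arrays, the result
holds with a strong converse whenever the mean number of failures is
$o(N)$, and it can fail when the mean is $2N$. For single-array
coding, we also characterize the $\epsilon$-capacity and show that
i.i.d. inputs are strictly suboptimal for every small $\epsilon>0$.
\end{abstract}

\section{Introduction}
\IEEEPARstart{R}{esistive} random-access memory (ReRAM) stores bits as
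resistance values at the crossings of a grid of wires. When a cell is
read, current can bypass it through other cells along a ``sneak
path.'' Cell selectors block these paths, but one selector failure
(SF) can expose a constant fraction of the array to interference. The
cells that are exposed depend on the stored data. Detection under
random SFs was studied in \cite{Ben,CZH,SongDet}, and across-array
coding with data shaping was introduced in \cite{SongTcom}.
Constrained codes that reduce the number of sneak paths were designed
in \cite{Yuval,Ben,Zhong,Kirgec}.

Several works have addressed the information rates of this channel.
Cassuto \emph{et al.} \cite{Yuval} showed that forbidding all sneak
paths drives the rate to zero. Song \emph{et al.} \cite{SongTcom}
bounded the rate of a decoder that treats the interference as noise.
The closest work to ours is that of Song, Cai, Li, and Immink
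\cite{Song}. For i.i.d. inputs and at most $K$ SFs per array, they
derived the limiting mutual information spectrum, and from it the
maximum rates of single- and across-array coding under optimal
decoding. They left open whether non-i.i.d. inputs, such as those
produced by constrained codes, can give a higher rate
\cite[Sec.~V]{Song}. The later finite-length analysis in
\cite{SongFinite} also assumes i.i.d. data. To our knowledge, no
matching converse for unrestricted inputs has been given.

The difficulty is that the encoder controls the interference. It can
correlate the cells, and it can place dense and sparse regions so that
the ones in the array form few harmful rectangles. A converse must
cover all such designs.

In this paper, we prove such a converse. The results have the
following consequences for code design.
\begin{itemize}
\item \emph{Single-array coding:} The i.i.d. rate of \cite{Song} is
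the capacity. No constrained code or position-dependent shaping
exceeds it with vanishing error probability.

\item \emph{Across-array coding:} The i.i.d. rate is again the
capacity, and the strong converse holds. The number of SFs need not be
bounded. It suffices that its mean is $o(N)$ for $N\times N$ arrays.

\item \emph{Positive error probability:} If a single-array code may
fail with probability $\epsilon$, the best rate rises by
$\Theta(\epsilon)$. For small $\epsilon$, i.i.d. inputs obtain none of
this gain.

\item \emph{Frequent failures:} The condition $o(N)$ cannot be relaxed
to $O(N)$. With this many SFs, the encoder can use sneak paths to
carry data.
\end{itemize}

The proof has two parts. The first reduces arbitrary inputs to
independent ones. It uses the observation of \cite[Lemma~1]{Song} that
the SF rows and columns carry negligible information. It also uses a
row-and-column version of the pinning lemma of Montanari
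\cite{Montanari} and Raghavendra and Tan \cite{RT}, which is related
to the wringing technique \cite{Ahlswede}. The second part optimizes
over all position-dependent biases. Its random four-cycle comes from
the entropy approach to Sidorenko-type inequalities \cite{KR,Szegedy}.
We combine this with a new bound on the mutual information of a cell,
and with a fixed-point choice of the SF locations.

Section~\ref{sec:model} recalls the sneak path model, and
Section~\ref{sec:main} states the results and derives the coding
theorems. The two parts of the proof occupy
Sections~\ref{sec:spectrum} and~\ref{sec:shaping}.
Section~\ref{sec:conclude} lists the questions that remain.

\section{Sneak Path Model}\label{sec:model}
We use the model of \cite{Song}. Write $[N]=\{1,\dots,N\}$. A binary
array $X=[X_{m,n}]_{N\times N}$ is stored with resistance $R_0$ for a
0 and $R_1<R_0$ for a 1. The SF pattern $\Phi\subseteq[N]^2$ is the
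set of cells with failed selectors. A row or column that meets $\Phi$
is an SF row or column. An SF at $(i,j)$ opens a path around cell
$(m,n)$ when $X_{m,j}=X_{i,j}=X_{i,n}=1$, so the presence of such a
path is indicated by
\begin{equation}\label{eq:V}
V_{m,n}=1-\prod_{(i,j)\in\Phi}(1-X_{m,j}X_{i,j}X_{i,n}).
\end{equation}
A sneak path of resistance $R_s$ lowers $R_0$ to
$R_0'=(1/R_0+1/R_s)^{-1}$ and leaves $R_1$ unchanged. With
$R_0(0)=R_0$, $R_0(1)=R_0'$, and $R_1(0)=R_1(1)=R_1$, the readback
signal is
\begin{equation}\label{eq:Y}
Y_{m,n}=R_{X_{m,n}}(V_{m,n})+Z_{m,n},
\end{equation}
where the $Z_{m,n}$ are i.i.d. $\mathcal N(0,\sigma^2)$. Let
\[
\gamma=\frac{R_0-R_1}{2\sigma},\qquad
\gamma'=\frac{R_0'-R_1}{2\sigma}.
\]
As in \cite{Song}, a sneak path is assumed to make a cell harder to
read, that is, $|\gamma'|<\gamma$.

Logarithms are natural, and rates are in nats per cell. Two counting
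facts will be used repeatedly. First, if $|\Phi|\le k$, the support of
$V$ is a union of $k$ possibly empty product sets, so $V$ has at most
$4^{kN}$ possible values. Second, conditioning on the size shows that
every random set $\Psi\subseteq[N]^2$ has entropy
\begin{equation}\label{eq:Hset}
H(\Psi)\le\log(N^2+1)+2\,\E|\Psi|\log N.
\end{equation}

\section{ReRAM Channel and Main Results}\label{sec:main}

\begin{definition}
Let $\PP=(p_k)$ be a distribution on $\{0,\dots,N^2\}$. The ReRAM
channel $W_N(y|x)$ is given by \eqref{eq:V} and \eqref{eq:Y}, where
$\Pr(|\Phi|=k)=p_k$, the set $\Phi$ is uniform given its size, and
$X,\Phi,Z$ are independent. Neither the encoder nor the decoder knows
$\Phi$. In the \emph{bounded model}, $\PP$ does not depend on $N$ and
is supported on $\{0,\dots,K\}$, with $K\ge1$ and $p_K>0$.
\end{definition}

\begin{definition}
Let $M^*(N,T,\epsilon)$ be the largest number of messages that can be
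stored in $T$ arrays, which have independent SF patterns and noise,
with average error probability at most $\epsilon$. For
$0\le\epsilon<1$, the single-array $\epsilon$-capacity
$\mathcal C(\epsilon)$ is the supremum of
$\liminf_N N^{-2}\log M_N$ over sequences of single-array codes with
$M_N$ messages and average error probabilities $\epsilon_N$ satisfying
$\limsup_N\epsilon_N\le\epsilon$. The capacity is $\mathcal C(0)$.
\end{definition}

We use two standard bounds, valid for any channel $W$ and any
$\tau>0$. For every input distribution and every $M$, some code with
$M$ messages has error probability
\begin{equation}\label{eq:ach}
P_e\le\Pr\Big(\log\frac{W(Y|X)}{P_Y(Y)}\le\log M+\tau\Big)+e^{-\tau}.
\end{equation}
Conversely, for every code with $M$ messages and every output density
$\widetilde P$,
\begin{equation}\label{eq:conv}
P_e\ge\Pr\Big(\log\frac{W(Y|X)}{\widetilde P(Y)}\le\log M-\tau\Big)
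-e^{-\tau},
\end{equation}
where $X$ is the codeword of a uniform message \cite{Verdu,HN}. The
relevant quantity is therefore the mutual information density rate
\[
\I^N=\frac1{N^2}\log\frac{W_N(Y|X)}{P_Y(Y)},
\]
whose distribution is the mutual information spectrum.

Let $C_q(\gamma)$ be the mutual information of the unit-variance
Gaussian channel with inputs $-\gamma$ and $\gamma$ used with
probabilities $q$ and $1-q$. We abbreviate
\[
c(q)=C_q(\gamma),\qquad a(q)=C_q(\gamma'),\qquad d(q)=c(q)-a(q).
\]
Then $0\le a(q)\le c(q)\le\min\{\log2,2\gamma^2q\}$, and $d>0$ on
$(0,1)$; see Lemma~\ref{lem:cell}. The single- and across-array rates
of i.i.d. inputs, found in \cite[Theorems~2 and~3]{Song}, are
\begin{align}
\Rs&=\max_{0\le q\le1}\big[a(q)+(1-q^2)^Kd(q)\big],\label{eq:Rs}\\
\Ra(\PP)&=\max_{0\le q\le1}\Big[a(q)+d(q)\sum_kp_k(1-q^3)^k\Big].
\label{eq:Ra}
\end{align}

To describe general inputs, we let the bias vary over the array.

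\begin{definition}\label{def:J}
A \emph{shaping matrix} is a matrix $Q\in[0,1]^{L\times L}$, for any
$L\ge1$. A \emph{mark} is a triple $(i,j,b)$, where $(i,j)$ is uniform
on $[L]^2$ and $b$ is Bernoulli $(Q_{i,j})$ given $(i,j)$. Draw
$k\sim\PP$ and $k$ independent marks $(i_t,j_t,b_t)$, and set
\begin{equation}\label{eq:J}
J_Q=\frac1{L^2}\sum_{m,n}\Big[a(Q_{m,n})+d(Q_{m,n})
\prod_{t=1}^k(1-b_tQ_{m,j_t}Q_{i_t,n})\Big].
\end{equation}
\end{definition}

A mark records the location of an SF and the bit stored there. Note
that $0\le J_Q\le\log2$.

\begin{example}[Constant Bias]
If all entries of $Q$ equal $q$, then $J_Q=a(q)+(1-q^2)^{k'}d(q)$,
where $k'=\sum_tb_t$ is binomial $(k,q)$ given $k$. This is the
spectrum in \cite[Theorem~1]{Song}.
\end{example}

The first theorem, proved in Section~\ref{sec:spectrum}, extends that
result to all inputs. We write $x^+=\max\{x,0\}$.

\begin{theorem}[Spectrum of Arbitrary Inputs]\label{thm:spectrum}
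Let $\PP$ be supported on $\{0,\dots,K\}$.

(a) For every $N$ and every distribution of $X$, the variable $\I^N$
can be coupled with a variable $J$, whose distribution is a finite
mixture of distributions of variables $J_Q$, so that
\begin{equation}\label{eq:spectrum}
\E(\I^N-J)^+\le AN^{-1/5}.
\end{equation}
The constant $A$ depends only on $K$ and $\gamma$.

(b) Fix $\PP$ and $Q\in[0,1]^{L\times L}$. If the $X_{m,n}$ are
independent Bernoulli $(Q_{\lceil mL/N\rceil,\lceil nL/N\rceil})$
variables, then $\I^N$ converges to $J_Q$ in distribution.
\end{theorem}

The second theorem, proved in Section~\ref{sec:shaping}, compares
every shaping matrix with the best constant one. Its bounds do not
depend on $L$. Let $\beta=1+2\gamma^2/\Rs$.

\begin{theorem}[Optimality of Constant Bias]\label{thm:shaping}
Let $\PP$ be supported on $\{0,\dots,K\}$. Every shaping matrix $Q$
satisfies
\begin{align}
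\E J_Q&\le\Ra(\PP),\label{eq:mean}\\
\Pr(J_Q<r)&\ge p_K\beta^{-K}(1-\Rs/r)\quad\text{for all }r>\Rs.
\label{eq:tail}
\end{align}
\end{theorem}

These two theorems answer the question of \cite{Song}. Define the
minimum outage probability $\Pout(r)=\inf_Q\Pr(J_Q<r)$, the infimum
being over shaping matrices of all sizes.

\begin{theorem}[Single-Array Capacity]\label{thm:single}
In the bounded model, the capacity of the ReRAM channel is
\begin{equation}\label{eq:capacity}
\mathcal C(0)=\Rs=\max_q\Big[C_q(\gamma')+(1-q^2)^K
\big(C_q(\gamma)-C_q(\gamma')\big)\Big].
\end{equation}
More generally, for $0\le\epsilon<1$,
\begin{equation}\label{eq:Ceps}
\mathcal C(\epsilon)=\sup\{r\mid\Pout(r)\le\epsilon\},
\end{equation}
and there is a constant $\kappa>0$, independent of $\epsilon$, such
that
\begin{equation}\label{eq:linear}
\Rs+\kappa\epsilon\le\mathcal C(\epsilon)\le
\Rs+\frac{\beta^K}{p_K}\,\epsilon .
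\end{equation}
\end{theorem}

\emph{Proof:} We begin with \eqref{eq:Ceps}. Consider codes with
$\liminf N^{-2}\log M_N\ge r$ and $\limsup\epsilon_N\le\epsilon$, and
let $\delta>0$. Apply \eqref{eq:conv} with $\widetilde P=P_Y$ and
$\tau=\delta N^2$, and then \eqref{eq:spectrum} with Markov's
inequality. This gives
\[
\epsilon_N\ge\Pr(\I^N\le r-2\delta)-o(1)
\ge\Pr(J<r-3\delta)-o(1)\ge\Pout(r-3\delta)-o(1).
\]
Hence $\Pout(r-3\delta)\le\epsilon$, which proves ``$\le$'' in
\eqref{eq:Ceps}. In the other direction, let $\Pout(r)\le\epsilon$ and
$0<2\delta<r$. Choose $Q$ with $\Pr(J_Q<r)\le\epsilon+\delta$. By
\eqref{eq:ach} and Theorem~\ref{thm:spectrum}(b), there are codes with
$M_N=\lfloor e^{(r-2\delta)N^2}\rfloor$ and
$\limsup\epsilon_N\le\Pr(J_Q\le r-\delta)\le\epsilon+\delta$. A
diagonal choice with $\delta\to0$ gives $\mathcal C(\epsilon)\ge r$.

If $\Pout(r)\le\epsilon<1$, then $r\le\log2<1$, and \eqref{eq:tail}
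gives $r-\Rs\le\beta^K\epsilon/p_K$. This is the upper bound in
\eqref{eq:linear}.

For the lower bound, let $q$ attain the maximum in \eqref{eq:Rs}. Then
$0<q<1$. The function $\phi(w)=a(w)+(1-qw)^Kd(w)$ has $\phi(q)=\Rs$,
and stationarity of \eqref{eq:Rs} at $q$ gives
\[
\phi'(q)=Kq(1-q^2)^{K-1}d(q)>0.
\]
So there is a $w\in(q,1)$ with $\kappa=(\phi(w)-\Rs)/K>0$. Take a
rational $\delta\in[0,\epsilon/K]$. Let $Q$ equal $w$ on a fraction
$\delta$ of its rows and $q$ on the others. With probability at least
$1-K\delta\ge1-\epsilon$, no mark lies in a row of value $w$. In that
case \eqref{eq:J} gives
$J_Q\ge(1-\delta)\Rs+\delta\phi(w)=\Rs+K\delta\kappa$. Letting
$\delta$ tend to $\epsilon/K$ completes the proof of
\eqref{eq:linear}. The case $\epsilon=0$ is \eqref{eq:capacity}.
\myQED

The gain $\kappa\epsilon$ is not available to i.i.d. inputs when
$\epsilon<p_K\beta^{-K}$. To see this, let $Q$ be constant with value
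$q$, and let $r>\Rs$. If $q\le1/\beta$, then $J_Q\le2\gamma^2q<\Rs$
always. If $q>1/\beta$, then $\Pr(J_Q<r)\ge p_Kq^K>p_K\beta^{-K}$.
Thus \eqref{eq:Ceps}, restricted to constant matrices, gives only
$\Rs$.

For across-array coding we let $\PP=\PP_N$ depend on $N$. Define
\[
\mathcal C_N=\frac1{N^2}\max_{P_X}I(X;Y).
\]
Appendix~\ref{app:coding} verifies that, for each fixed
$0<\epsilon<1$,
\begin{equation}\label{eq:uniform}
\frac{\log M^*(N,T,\epsilon)}{TN^2}-\mathcal C_N\to0
\quad\text{as }T\to\infty,\text{ uniformly in }N\text{ and }\PP_N.
\end{equation}

\begin{theorem}[Across-Array Capacity]\label{thm:across}
Suppose that $\E|\Phi|=o(N)$. For every $0<\epsilon<1$, as $N$ and $T$
tend to infinity in any manner,
\[
\frac{\log M^*(N,T,\epsilon)}{TN^2}-\Ra(\PP_N)\to0 .
\]
In particular, the across-array capacity of the bounded model is
$\Ra(\PP)$, and the strong converse holds.
\end{theorem}

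\emph{Proof:} By \eqref{eq:uniform}, it suffices to show that
$\mathcal C_N-\Ra(\PP_N)\to0$. Lemma~\ref{lem:indep} below, applied to
the best i.i.d. input, and \eqref{eq:Hset} give
$\mathcal C_N\ge\Ra(\PP_N)-o(1)$.

For the upper bound, fix $K$ and any input $X$. Let $\Phi^0$ be a
uniform subset of $\Phi$ of size $\min\{|\Phi|,K\}$. It is uniform
given its size, whose distribution we call $\PP^0$. Define $V^0,Y^0$
by \eqref{eq:V} and \eqref{eq:Y} with $\Phi^0$ in place of $\Phi$.
Then $V^0\le V$. The output $Y$ can be simulated from $(Y^0,V^0,V)$ as
follows. Wherever $V^0_{m,n}<V_{m,n}$, replace $Y^0_{m,n}$ by
\[
R_1+\rho\,(Y^0_{m,n}-R_1)+\sqrt{1-\rho^2}\,Z'_{m,n},
\qquad\rho=\gamma'/\gamma,
\]
where $Z'$ is an independent copy of the noise. Hence
$I(X;Y)\le I(X;Y^0)+H(V^0,V)$. Counting the values of $V^0$ and $V$
given $|\Phi|$ shows that
\[
H(V^0,V)\le\log(N^2+1)+2N\,\E|\Phi|\log4=o(N^2).
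\]
By \eqref{eq:spectrum} and \eqref{eq:mean},
$N^{-2}I(X;Y^0)\le\Ra(\PP^0)+AN^{-1/5}$. Finally,
\[
\Ra(\PP^0)-\Ra(\PP_N)\le\max_q\,2\gamma^2q(1-q^3)^K
\le2\gamma^2K^{-1/3}.
\]
Let $N\to\infty$ and then $K\to\infty$. \myQED

The next theorem shows that the order $o(N)$ is best possible. It
concerns the independent-failure model of \cite{Ben,CZH,SongTcom}.

\begin{theorem}[Frequent Failures]\label{thm:many}
Suppose that the selectors fail independently with probability
$\mu=\mu_N\in[2/N,1]$. Then
\[
\lim_{N\to\infty}\Ra(\PP_N)=C_{1/2}(\gamma'),\qquad
\liminf_{N\to\infty}\mathcal C_N\ge\frac1{32}C_{1/2}(\gamma-\gamma').
\]
\end{theorem}

\emph{Proof:} The first claim follows from $d(q)\le2\gamma^2q$ and
$\sum_kp_k(1-q^3)^k=(1-\mu q^3)^{N^2}\le e^{-2Nq^3}$.

For the second, let $L=\lfloor N/2\rfloor$ and
$t=\lceil1/(2\mu)\rceil\le L$. Store
\[
X=\begin{pmatrix}I_L&0\\ \Lambda&S\end{pmatrix},
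\]
padded with a zero row and column if $N$ is odd. Here $I_L$ is the
identity matrix, $\Lambda$ is a fixed binary circulant with $t$ ones
in each row and column, and $S$ consists of i.i.d. uniform bits. Let
$\Psi=\{(i,m)\in[L]^2\mid\Lambda_{i,m}=1,\ (L+i,m)\in\Phi\}$. Since
$\E|\Psi|=Lt\mu\le3L/2$, we have $H(\Psi)=O(N\log N)$. In the zero
block, \eqref{eq:V} reads
\[
V_{m,L+n}=1-\prod_{i:(i,m)\in\Psi}(1-S_{i,n}),\qquad m,n\in[L].
\]
Call $(i,m)\in\Psi$ isolated if no other element of $\Psi$ shares its
row or column. For such a pair,
$Y_{m,L+n}=R_0(S_{i,n})+Z_{m,L+n}$ for all $n\in[L]$. Thus row $i$ of
$S$ is observed with signal levels $R_0$ and $R_0'$, which differ by
$2\sigma(\gamma-\gamma')$. Different isolated pairs use different rows
of $S$ and of $Y$. Their expected number is
$Lt\mu(1-\mu)^{2t-2}\ge L/8$. Indeed, $t\mu\ge1/2$, and the last
factor equals 1 if $\mu\ge1/2$ and is at least
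$(1-\mu)^{1/\mu}\ge1/4$ otherwise. Therefore
\[
I(X;Y)\ge I(X;Y|\Psi)-H(\Psi)
\ge\frac{L^2}{8}C_{1/2}(\gamma-\gamma')-O(N\log N),
\]
which proves the claim. \myQED

If $R_0'=R_1$, the first limit is zero and the second is positive at
every noise level. For the values $R_1=100\,\Omega$,
$R_0=1000\,\Omega$, $R_s=250\,\Omega$ used in \cite{Song}, we have
$\gamma-\gamma'=8\gamma'$. Since $C_{1/2}(x)\sim x^2/2$ as $x\to0$,
the ratio of our lower bound to $C_{1/2}(\gamma')$ then tends to 2 as
$\sigma\to\infty$. So the conclusion of Theorem~\ref{thm:across} can
fail when $\E|\Phi|=2N$, and also when $\mu$ is constant.

\section{Mutual Information Spectrum Analysis\\
(Proof of Theorem~\ref{thm:spectrum})}\label{sec:spectrum}

In this section $h=K+2$, and implied constants depend only on $K$ and
$\gamma$. Let $\mathbf i=(i_1,\dots,i_h)$ and
$\mathbf j=(j_1,\dots,j_h)$ consist of i.i.d. uniform elements of
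$[N]$, independent of $X$. Let $G$ be the $h\times h$ matrix with
$G_{s,t}=X_{i_s,j_t}$. We first show that the entries of $G$ are
nearly independent once a few rows and columns of $X$ are revealed.

\begin{lemma}[Pinning Rows and Columns]\label{lem:pin}
For every distribution of $X$ and every integer $\ell\ge1$, there is a
function $U$ of $X$, with at most $4^{h\ell N}$ values, that has the
following property. Put $Q=\E[X|U]$. Then $G$ can be coupled with a
matrix $G^*$ whose entries, given $(U,\mathbf i,\mathbf j)$, are
independent Bernoulli $(Q_{i_s,j_t})$ variables, so that
$\Pr(G\ne G^*)\le h/\sqrt\ell$.
\end{lemma}

\emph{Proof:} A probe consists of $h-1$ row indices and $h-1$ column
indices, all independent and uniform, together with the contents of
$X$ on those rows and columns. Let $O_1,\dots,O_\ell$ be probes with
independent indices, and let $(m,n)$ be an independent uniform cell.
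By the chain rule,
\[
\sum_{r=1}^{\ell}I(X_{m,n};O_r\,|\,O_1,\dots,O_{r-1},m,n)\le\log2.
\]
Some term, say the $r$-th, is at most $(\log2)/\ell$. Fix the indices
of $O_1,\dots,O_{r-1}$ at values that preserve this bound, and let $U$
be their contents. Then $U$ has at most $2h\ell N$ bits, and a fresh
probe $O$ satisfies
\begin{equation}\label{eq:probe}
I(X_{m,n};O\,|\,U,m,n)\le(\log2)/\ell .
\end{equation}
The indices of $O$ are independent of $(X,m,n)$, so they may be added
to the conditioning in \eqref{eq:probe}.

Fix $(s,t)$. The rows $i_{s'}$, $s'\ne s$, and the columns $j_{t'}$,
$t'\ne t$, form a probe with indices independent of $(i_s,j_t)$. This
probe determines every entry of $G$ other than $G_{s,t}$. Hence, given
$(U,\mathbf i,\mathbf j)$, the mutual information between $G_{s,t}$
and the other entries is at most $(\log2)/\ell$. By the chain rule,
the expected divergence of the conditional distribution of $G$ from
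the product of its marginals is at most $h^2(\log2)/\ell$. These
marginals are Bernoulli $(Q_{i_s,j_t})$. By Pinsker's and Jensen's
inequalities, the expected total variation distance is at most
$h/\sqrt\ell$. Take a maximal coupling for each value of
$(U,\mathbf i,\mathbf j)$. \myQED

The second lemma is a lower bound for independent inputs. It holds for
every $\PP$.

\begin{lemma}[Independent Inputs]\label{lem:indep}
If the $X_{m,n}$ are independent Bernoulli $(Q_{m,n})$ variables, then
\[
I(X;Y)\ge\sum_{m,n}\E\Big[a(Q_{m,n})+d(Q_{m,n})
\prod_{(i,j)\in\Phi}(1-Q_{m,j}Q_{i,j}Q_{i,n})\Big]
-2N\,\E|\Phi|-H(\Phi).
\]
\end{lemma}

\emph{Proof:} Let $X_{sf}$ be the contents of the SF rows and columns.
Then
\[
I(X;Y)\ge I(X;Y|\Phi)-H(\Phi)\ge I(X;Y|X_{sf},\Phi)-H(\Phi).
\]
The pair $(X_{sf},\Phi)$ determines $V$. Given this pair, the cells
outside the SF rows and columns are independent channels with
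independent inputs. Such a cell contributes
$a(Q_{m,n})+(1-V_{m,n})d(Q_{m,n})$. By Harris's inequality
\cite{Harris}, decreasing events in independent bits are positively
correlated. So for such a cell,
\[
\Pr(V_{m,n}=0\,|\,\Phi)\ge
\prod_{(i,j)\in\Phi}(1-Q_{m,j}Q_{i,j}Q_{i,n}).
\]
There are at most $2N|\Phi|$ other cells, and each bracket in the
statement is at most $\log2<1$. \myQED

\emph{Proof of Theorem~\ref{thm:spectrum}:} Take $U,Q,G^*$ from
Lemma~\ref{lem:pin}, and let $\eta=\Pr(G\ne G^*)$. Draw $k\sim\PP$
independently of $(X,\mathbf i,\mathbf j,G^*)$. If the cells
$(i_t,j_t)$, $t\le k$, are distinct, let them form $\Phi$. Otherwise,
an event of probability at most $K^2/N^2$, draw $\Phi$ afresh as a
uniform $k$-set. Then $\Phi$ has the required distribution and is
independent of $X$.

Let $J$ and $J'$ be the right side of \eqref{eq:J}, with $L=N$, for
$b_t=G^*_{t,t}$ and $b_t=G_{t,t}$, respectively. Given $U$, the
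variable $J$ is distributed as $J_Q$. Also $\E|J-J'|\le\eta$. We
compare $\I^N$ with $J'$ in three steps.

\emph{Step 1: Revealing $U$ and $V$.} Let $p(y|x,v)$ be the density of
$\mathcal N(R_x(v),\sigma^2)$, and let
$p_q(y|v)=(1-q)p(y|0,v)+qp(y|1,v)$. Define
\begin{equation}\label{eq:Itilde}
\widetilde\I^N=\frac1{N^2}\sum_{m,n}\log
\frac{p(Y_{m,n}|X_{m,n},V_{m,n})}{p_{Q_{m,n}}(Y_{m,n}|V_{m,n})}.
\end{equation}
Then $N^2(\I^N-\widetilde\I^N)=\log\xi_1+\log\xi_2$, where
\[
\xi_1=\frac{W_N(Y|X)}{\prod_{m,n}p(Y_{m,n}|X_{m,n},V_{m,n})},\qquad
\xi_2=\frac{\prod_{m,n}p_{Q_{m,n}}(Y_{m,n}|V_{m,n})}{P_Y(Y)}.
\]
The denominator of $\xi_1$ is the density of $Y$ given $(X,V)$, so
$\E\xi_1=1$. For each fixed value of $(U,V)$, the numerator of $\xi_2$
is a probability density. Bounding it by the sum over all these values
gives $\E\xi_2\le4^{(h\ell+K)N}$. Since
$\E(\log\xi)^+\le\log(1+\E\xi)$, we obtain
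\begin{equation}\label{eq:step1}
\E(\I^N-\widetilde\I^N)^+=O(\ell/N).
\end{equation}

\emph{Step 2: Averaging the noise.} Let
$\psi(q,x,v)=\KL\big(p(\cdot|x,v)\Vert p_q(\cdot|v)\big)$. Convexity
of the divergence gives $0\le\psi\le2\gamma^2$, and
\begin{equation}\label{eq:psi}
(1-q)\psi(q,0,v)+q\psi(q,1,v)=a(q)+(1-v)d(q).
\end{equation}
Given $(X,V)$, the terms of \eqref{eq:Itilde} are independent, with
means $\psi(Q_{m,n},X_{m,n},V_{m,n})$. Each has absolute value at most
$2\gamma^2+2\gamma|Z_{m,n}|/\sigma$, and so has bounded variance.
Therefore
\begin{equation}\label{eq:step2}
\E\Big|\widetilde\I^N-\frac1{N^2}\sum_{m,n}
\psi(Q_{m,n},X_{m,n},V_{m,n})\Big|=O(1/N).
\end{equation}

\emph{Step 3: Averaging the data.} Let
$V'_{m,n}=1-\prod_{t\le k}(1-X_{m,j_t}X_{i_t,j_t}X_{i_t,n})$, so that
$\Pr(V'\ne V)\le K^2/N^2$. Put
\[
\Delta_{m,n}=\psi(Q_{m,n},X_{m,n},V'_{m,n})-a(Q_{m,n})
-d(Q_{m,n})\prod_{t\le k}(1-G_{t,t}Q_{m,j_t}Q_{i_t,n}).
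\]
The array $\Delta$ is independent of the two uniform cells
$(i_s,j_s)$, $s\in\{K+1,K+2\}$. Hence
\begin{equation}\label{eq:second}
\E\Big(\frac1{N^2}\sum_{m,n}\Delta_{m,n}\Big)^2
=\E\big[\Delta_{i_{K+1},j_{K+1}}\Delta_{i_{K+2},j_{K+2}}\big].
\end{equation}
For these two values of $s$,
\[
X_{i_s,j_s}=G_{s,s},\qquad
1-V'_{i_s,j_s}=\prod_{t\le k}(1-G_{s,t}G_{t,t}G_{t,s}).
\]
So each factor on the right of \eqref{eq:second} is a function of
$(U,\mathbf i,\mathbf j,k,G)$, bounded in absolute value by
$2\gamma^2$. Replacing $G$ by $G^*$ changes the expectation by at most
$8\gamma^4\eta$.

After this replacement, condition on $U,\mathbf i,\mathbf j,k$ and
$G^*_{1,1},\dots,G^*_{K,K}$. The two factors depend on disjoint sets
of the remaining entries of $G^*$, so they are independent. In each
factor, $G^*_{s,s}$ is independent of
$\prod_{t\le k}(1-G^*_{s,t}G^*_{t,t}G^*_{t,s})$, and this product has
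mean $\prod_{t\le k}(1-G^*_{t,t}Q_{i_s,j_t}Q_{i_t,j_s})$. By
\eqref{eq:psi}, each factor has mean zero. Thus \eqref{eq:second} is
at most $8\gamma^4\eta$, and
\begin{equation}\label{eq:step3}
\E\Big|\frac1{N^2}\sum_{m,n}\psi(Q_{m,n},X_{m,n},V_{m,n})-J'\Big|
=O(\sqrt\eta+N^{-2}).
\end{equation}

Combining \eqref{eq:step1}, \eqref{eq:step2}, and \eqref{eq:step3}
gives
\begin{equation}\label{eq:total}
\E(\I^N-J)^+=O(\ell/N+\sqrt\eta).
\end{equation}
Since $\eta\le h/\sqrt\ell$, the choice $\ell=\lceil N^{4/5}\rceil$
proves part (a).

For part (b), let $Q^N=\E X$ be the $N\times N$ matrix of biases.
Repeat the argument with $U$ constant and $\ell=1$. We may take
$G^*=G$ whenever neither $\mathbf i$ nor $\mathbf j$ has a repeated
entry, so $\eta\le h^2/N$. Then \eqref{eq:total} gives
$\E(\I^N-J)^+\to0$, where $J$ is distributed as $J_{Q^N}$.
Lemma~\ref{lem:indep} and \eqref{eq:Hset} give
$\E\I^N\ge\E J-o(1)$. Consequently,
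\[
\E|\I^N-J|=2\,\E(\I^N-J)^+-\E(\I^N-J)\to0.
\]
Finally, $J_{Q^N}\to J_Q$ in distribution, because each of the $L$
groups of rows, and of columns, occupies a fraction of $[N]$ that
tends to $1/L$. \myQED

\section{Data Shaping Analysis\\
(Proof of Theorem~\ref{thm:shaping})}\label{sec:shaping}

Both \eqref{eq:Rs} and \eqref{eq:Ra} have the form
\begin{equation}\label{eq:Gamma}
\Gamma=\sup_{0\le q\le1}\,[a(q)+g(q)d(q)],
\end{equation}
where $g:[0,1]\to[0,1]$ is nonincreasing and $g(1/2)>0$. We treat all
such $g$ at once. A cell of bias $w$ that sees the interference of an
i.i.d. array of bias $s$ carries $a(w)+g(s)d(w)$ nats.
Equation~\eqref{eq:Gamma} bounds this quantity only for $w=s$, and our
first task is to bound it for $w\ne s$.

For a function $F$, write $D_F(q)=F(q)-qF'(q)$. The following
properties of the Gaussian channel are proved in
Appendix~\ref{app:cell}.

\begin{lemma}[Mutual Information of a Cell]\label{lem:cell}
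The functions $a,c,d$ are continuous and concave on $[0,1]$, smooth on
$(0,1)$, symmetric about $1/2$, and zero at $0$. Moreover, $d>0$ on
$(0,1)$, $c'>0$ on $(0,1/2)$, and $c(q)\le\min\{\log2,2\gamma^2q\}$.
For $0<q\le1/2$,
\begin{align}
a'(q)d(q)&\ge a(q)d'(q),\label{eq:P1}\\
qD_F'(q)&\ge D_F(q)\ge0\quad\text{for }F=a+ud,\ 0\le u\le1,
\label{eq:P2}\\
q^2a'(q)^2&\le4D_a(q)\,[a(1/2)-a(q)].\label{eq:P3}
\end{align}
\end{lemma}

\begin{lemma}[Ratio Bound]\label{lem:ratio}
There are functions $\chi:[0,1]\to[0,1]$ and $\theta:(0,1]\to[0,1]$,
with $\chi(0)=0$ and $\chi>0$ on $(0,1]$, such that for all
$w\in[0,1]$ and $s\in(0,1]$,
\begin{align}
a(w)+g(s)d(w)&\le\Gamma\,\frac{\chi(w)}{\chi(s)},\label{eq:ratio}\\
\chi(w)&\le\chi(s)\,(w/s)^{\theta(s)}.\label{eq:tangent}
\end{align}
Here $0^0=1$.
\end{lemma}

\emph{Proof:} We have $a(1/2)<\Gamma\le c(1/2)$. Let $q_0\in(0,1/2]$
solve $c(q_0)=\Gamma$. For $0<s\le1/2$, put
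\[
\bar g(s)=\min\Big\{1,\frac{\Gamma-a(s)}{d(s)}\Big\}.
\]
This function is positive, continuous, and nonincreasing. It equals 1
exactly on $(0,q_0]$, and $g\le\bar g$ by \eqref{eq:Gamma}. For
$0<u\le1$ let $F_u=a+ud$, and define
\[
e(s,u)=\frac{sF_u'(s)}{F_u(s)}=1-\frac{D_{F_u}(s)}{F_u(s)}\in[0,1],
\qquad\theta(s)=e(s,\bar g(s)).
\]
By \eqref{eq:P1}, $\partial e/\partial u=s(ad'-a'd)/F_u^2\le0$.

We claim that the continuous function $\theta$ is nonincreasing. On
$(0,q_0)$ we have $1-\theta=D_c/c$, and \eqref{eq:P2} gives
\[
-s\theta'=\frac{sD_c'\,c-sc'D_c}{c^2}\ge\frac{D_c^2}{c^2}\ge0.
\]
On $(q_0,1/2)$ we have $a+\bar gd=\Gamma$, and hence
$\Gamma(1-\theta)=D_a+\bar gD_d$. Put $b=\Gamma-a=\bar gd$ and
$\delta=D_d/d$. Differentiating $a+\bar gd=\Gamma$ gives
$s\bar g'd=-sa'-b(1-\delta)$. Using \eqref{eq:P2} with $u=\bar g(s)$,
we find
\begin{align*}
-\Gamma s\theta'&=s(D_a'+\bar gD_d')+s\bar g'D_d\\
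&\ge D_a+b\delta-\delta\,[sa'+b(1-\delta)]
=b\delta^2-sa'\delta+D_a .
\end{align*}
Since $b>a(1/2)-a(s)\ge0$, inequality \eqref{eq:P3} shows that this
quadratic in $\delta$ has nonpositive discriminant. It is therefore
nonnegative, which proves the claim.

Note that $\theta(1/2)=0$. Set $\theta=0$ on $(1/2,1]$, and define
\[
\chi(0)=0,\qquad
\chi(s)=\exp\Big(-\int_s^1\theta(t)\,\frac{\mathrm dt}t\Big)
\quad\text{for }s>0.
\]
Both inequalities of the lemma are trivial for $w=0$. For $w>0$,
monotonicity of $\theta$ gives
$\int_s^w\theta(t)\,\mathrm dt/t\le\theta(s)\log(w/s)$, which is
\eqref{eq:tangent}.

Now let $w,s\in(0,1/2]$ and $u=\bar g(s)$. Both $\bar g$ and
$e(t,\cdot)$ are nonincreasing. Hence $e(t,u)\le\theta(t)$ for
$t\ge s$, and $e(t,u)\ge\theta(t)$ for $t\le s$. For either order of
$w$ and $s$, it follows that
\[
\log\frac{F_u(w)}{F_u(s)}=\int_s^we(t,u)\,\frac{\mathrm dt}t
\le\int_s^w\theta(t)\,\frac{\mathrm dt}t=\log\frac{\chi(w)}{\chi(s)}.
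\]
Since $F_u(s)\le\Gamma$ and $g(s)\le u$, this proves \eqref{eq:ratio}
for $w,s\le1/2$. If $w$ or $s$ exceeds $1/2$, replace it by $1/2$.
This leaves the right side of \eqref{eq:ratio} unchanged and does not
decrease the left side. \myQED

The next lemma shows that the ratios in \eqref{eq:ratio} give no gain
when they are averaged over the array.

\begin{lemma}[Four-Cycle Inequality]\label{lem:cycle}
Let $Q\in[0,1]^{L\times L}$, and let $\nu$ be a probability
distribution on $[L]^2$. Define the array $s$ by one of the two
formulas
\begin{align}
s_{m,n}&=\Big(\sum_{i,j}\nu_{i,j}Q_{m,j}Q_{i,n}\Big)^{1/2},
\label{eq:s2}\\
s_{m,n}&=\Big(\frac1{L^2}\sum_{i,j}Q_{m,j}Q_{i,j}Q_{i,n}\Big)^{1/3}.
\label{eq:s3}
\end{align}
Put $f_{m,n}=a(Q_{m,n})+g(s_{m,n})d(Q_{m,n})$ and
$\bar f=L^{-2}\sum_{m,n}f_{m,n}$. If $\bar f>0$ and
$\nu=f/(L^2\bar f)$, then $\bar f\le\Gamma$.
\end{lemma}

\emph{Proof:} On the support of $\nu$ we have $Q_{m,n}>0$. There also
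$s_{m,n}>0$, because of the term $(i,j)=(m,n)$. Put
$B_{m,n}=\chi(Q_{m,n})$, and define
\[
\Pi(m,n,i,j)=\begin{cases}
B_{m,j}\,\nu_{i,j}\,B_{i,n}&\text{in case \eqref{eq:s2}},\\
L^{-2}B_{m,j}B_{i,j}B_{i,n}&\text{in case \eqref{eq:s3}}.
\end{cases}
\]
Let $r=2$ in the first case and $r=3$ in the second. For $(m,n)$ in
the support of $\nu$, we have
\begin{equation}\label{eq:jensen}
\sum_{i,j}\Pi(m,n,i,j)\le\chi(s_{m,n})^r.
\end{equation}
Indeed, write $s=s_{m,n}$. In the first case, \eqref{eq:tangent} and
concavity of $x\mapsto x^{\theta(s)}$ bound the sum by
\[
\chi(s)^2\sum_{i,j}\nu_{i,j}
\Big(\frac{Q_{m,j}Q_{i,n}}{s^2}\Big)^{\theta(s)}\le\chi(s)^2.
\]
The second case is the same, with three factors and weights $L^{-2}$.

We now build a random rectangle. Draw $(\mathsf m,\mathsf n)\sim\nu$.
Let $\mathsf i$ be a conditionally independent copy of $\mathsf m$
given $\mathsf n$. Then let $\mathsf j$ be a conditionally independent
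copy of $\mathsf n$ given $(\mathsf m,\mathsf i)$. Each of the corners
$(\mathsf m,\mathsf n)$, $(\mathsf i,\mathsf n)$,
$(\mathsf m,\mathsf j)$, $(\mathsf i,\mathsf j)$ has distribution
$\nu$. Moreover,
\begin{align*}
H(\mathsf m,\mathsf i,\mathsf n)&=2H(\nu)-H(\mathsf n)
\ge2H(\nu)-\log L,\\
H(\mathsf m,\mathsf i,\mathsf n,\mathsf j)
&=2H(\mathsf m,\mathsf i,\mathsf n)-H(\mathsf m,\mathsf i)
\ge4H(\nu)-4\log L.
\end{align*}
Hence $H(\mathsf i,\mathsf j|\mathsf m,\mathsf n)\ge3H(\nu)-4\log L$.
Apply \eqref{eq:jensen}, and then the log-sum inequality to the
conditional distribution of $(\mathsf i,\mathsf j)$ given
$(\mathsf m,\mathsf n)$. We obtain
\begin{align*}
r\,\E\log\chi(s_{\mathsf m,\mathsf n})
&\ge\E\log\sum_{i,j}\Pi(\mathsf m,\mathsf n,i,j)\\
&\ge\E\log\Pi(\mathsf m,\mathsf n,\mathsf i,\mathsf j)
+3H(\nu)-4\log L .
\end{align*}
The last expectation equals $2\,\E\log B_{\mathsf m,\mathsf n}-H(\nu)$
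in the first case, and $3\,\E\log B_{\mathsf m,\mathsf n}-2\log L$ in
the second. In both cases, division by $r$ gives
\begin{equation}\label{eq:entropy}
\E\log\frac{\chi(Q_{\mathsf m,\mathsf n})}
{\chi(s_{\mathsf m,\mathsf n})}
\le2\log L-H(\nu)=\E\log\big(L^2\nu_{\mathsf m,\mathsf n}\big).
\end{equation}
By \eqref{eq:ratio}, the left side of \eqref{eq:entropy} is at least
$\E\log(f_{\mathsf m,\mathsf n}/\Gamma)$. By hypothesis, the right
side equals $\E\log(f_{\mathsf m,\mathsf n}/\bar f)$. Therefore
$\bar f\le\Gamma$. \myQED

\emph{Proof of Theorem~\ref{thm:shaping}:} For \eqref{eq:mean}, take
$g(s)=\sum_kp_k(1-s^3)^k$, so that $\Gamma=\Ra(\PP)$. Define $s_{m,n}$
by \eqref{eq:s3}, which does not involve $\nu$. A mark satisfies
$\E[bQ_{m,j}Q_{i,n}]=s_{m,n}^3$. Since the marks are independent,
$\E J_Q=\bar f$. If $\bar f>0$, apply Lemma~\ref{lem:cycle} with
$\nu=f/(L^2\bar f)$.

For \eqref{eq:tail}, take $g(s)=(1-s^2)^K$, so that $\Gamma=\Rs$. We
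will place the SFs on cells in proportion to the information that
those cells carry. This information depends in turn on where the SFs
are placed, so we use a fixed point.

Let $\mathcal S$ be the compact convex set of nonnegative $L\times L$
arrays $\nu$ with total mass $|\nu|\le1$. For $\nu\in\mathcal S$,
define $s$ by \eqref{eq:s2}, and define $f$ and $\bar f$ as in
Lemma~\ref{lem:cycle}. The map
\[
\nu\longmapsto\frac{f}{L^2\max\{\bar f,\Rs\}}
\]
is continuous from $\mathcal S$ to itself. By Brouwer's theorem it has
a fixed point $\nu$. If $\bar f>\Rs$ at this point, then
$\nu=f/(L^2\bar f)$ is a probability distribution, and
Lemma~\ref{lem:cycle} gives a contradiction. Hence
\begin{equation}\label{eq:fixed}
\bar f\le\Rs,\qquad
\nu_{i,j}=\frac{f_{i,j}}{L^2\Rs}\le\frac{c(Q_{i,j})}{L^2\Rs}
\le(\beta-1)\frac{Q_{i,j}}{L^2}.
\end{equation}

Let $P$ be the distribution of a mark, so that
$P(i,j,1)=Q_{i,j}/L^2$. Define another probability distribution by
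\[
\widehat P(i,j,b)=b\,\nu_{i,j}+(1-|\nu|)P(i,j,b).
\]
By \eqref{eq:fixed}, $\widehat P\le\beta P$. Under $\widehat P$, the
mean of $bQ_{m,j}Q_{i,n}$ is at least $s_{m,n}^2$. If $k=K$ and the
marks are drawn independently from $\widehat P$, the mean of
\eqref{eq:J} is therefore at most $\bar f\le\Rs$. Markov's inequality
gives $\widehat P^{\otimes K}(J_Q<r)\ge1-\Rs/r$. Consequently,
\[
\Pr(J_Q<r)\ge p_KP^{\otimes K}(J_Q<r)
\ge p_K\beta^{-K}(1-\Rs/r),
\]
which is \eqref{eq:tail}. \myQED

\section{Concluding Remarks}\label{sec:conclude}
We have shown that the i.i.d. rates derived in \cite{Song} are the
single- and across-array capacities of the ReRAM channel. Constrained
codes may still be useful at finite array sizes or with simple
detectors. With few SFs, however, they cannot raise the asymptotic
rate of reliable storage above that of optimally biased i.i.d. data.

Three questions remain. For $\epsilon>0$, formula \eqref{eq:Ceps} is a
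variational one. We have found the order of
$\mathcal C(\epsilon)-\mathcal C(0)$, but not a closed form. When the
mean number of SFs is of order $N$ or larger, Theorem~\ref{thm:many}
gives only a lower bound on the capacity. Finally,
Lemma~\ref{lem:cell} uses the symmetry and the likelihood-ratio
ordering of Gaussian channels. Our proof therefore does not cover
asymmetric noise, or the superposition of several sneak paths
considered in \cite{Ben}.

\appendices

\section{Proof of Lemma~\ref{lem:cell}}\label{app:cell}
We use the familiar moment series of a symmetric binary-input channel;
see, e.g., \cite[Ch.~4]{RU}. Let $P_q$ be the output density of the
unit-variance Gaussian channel with inputs $\pm\gamma$ and bias $q$.
With $y=1-2q$,
\[
P_q(z)=P_{1/2}(z)\,(1+y\tanh\gamma z),\qquad
P_{1/2}(z)=\frac{e^{-(z^2+\gamma^2)/2}}{\sqrt{2\pi}}\cosh\gamma z .
\]
By symmetry,
$C_q(\gamma)=\KL(P_0\Vert P_{1/2})-\KL(P_q\Vert P_{1/2})$. The even
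part of $(1+x)\log(1+x)$ is $\sum_{k\ge1}x^{2k}/(2k(2k-1))$. Hence
\begin{equation}\label{eq:series}
C_q(\gamma)=\sum_{k\ge1}\frac{\omega_k(\gamma)}{2k(2k-1)}(1-y^{2k}),
\qquad
\omega_k(\gamma)=\int_0^\infty\tanh^{2k}(u)\,\pi_\gamma(u)\,\mathrm du,
\end{equation}
where $\pi_\gamma(u)\propto e^{-u^2/(2\gamma^2)}\cosh u$ is a
probability density on $(0,\infty)$. The same formula holds for
$\gamma'$, with $\omega_k(0)=0$ for $k\ge1$.

By Chebyshev's association inequality, reweighting a distribution by
an increasing function cannot raise the mean of a nonincreasing
function. Suppose that $\gamma'\ne0$. Since $|\gamma'|<\gamma$, the
function $\pi_{\gamma'}/\pi_\gamma$ is strictly decreasing. The ratio
$\rho_k=\omega_k(\gamma')/\omega_k(\gamma)$ is its mean under the
density proportional to $\tanh^{2k}(u)\pi_\gamma(u)$, and $\rho_0=1$.
Since $\tanh$ is strictly increasing, we get
\[
1>\rho_1\ge\rho_2\ge\dots\ge0.
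\]
This also holds when $\gamma'=0$. Thus $a,c,d$ are summable
combinations of the functions $1-y^{2k}$ with nonnegative
coefficients, and the coefficients are positive for $c$ and $d$. This
proves the qualitative assertions of the lemma. Also $c(q)\le\log2$,
and using $P_0$ as an auxiliary output distribution gives
$c(q)\le q\KL(P_1\Vert P_0)=2\gamma^2q$.

\emph{Proof of \eqref{eq:P1}:} For $0<q<1/2$, the ratio $a'(q)/c'(q)$
is the mean of $\rho_k$ under weights proportional to
$\omega_k(\gamma)y^{2k}/(2k-1)$. Raising $y$ reweights them by an
increasing function of $k$. So $a'/c'$ is nonincreasing in $y$, and
hence nondecreasing in $q$. Integrating from 0 gives
$a(q)\le c(q)a'(q)/c'(q)$, which is equivalent to \eqref{eq:P1}. At
$q=1/2$, both sides of \eqref{eq:P1} vanish.

\emph{Proof of \eqref{eq:P2}:} We have
\[
c(q)=(1-q)\KL(P_0\Vert P_q)+q\KL(P_1\Vert P_q),\qquad
c'(q)=\KL(P_1\Vert P_q)-\KL(P_0\Vert P_q).
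\]
Therefore $D_c(q)=\KL(P_0\Vert P_q)$. This function is nonnegative,
convex in $q$, and zero at $q=0$, so $qD_c'\ge D_c\ge0$. The same
argument applies to $a$. The inequality for $a+ud=(1-u)a+uc$ follows
by linearity.

\emph{Proof of \eqref{eq:P3}:} By \eqref{eq:series}, $\zeta=-a''$ is
nonnegative and nonincreasing on $(0,1/2]$. Since $D_a'(t)=t\zeta(t)$
and $D_a\ge0$,
\[
D_a(q)\ge\int_0^qt\,\zeta(t)\,\mathrm dt\ge\frac{q^2\zeta(q)}2.
\]
Since $a'\ge0$ on $(0,1/2]$ and $a'(1/2)=0$,
\[
a'(q)^2=\int_q^{1/2}2a'(t)\zeta(t)\,\mathrm dt
\le2\zeta(q)\,[a(1/2)-a(q)].
\]
Together, these two bounds give \eqref{eq:P3}. \myQED

\section{Proof of Equation~\eqref{eq:uniform}}\label{app:coding}
Across arrays, $W_N$ is a memoryless channel with a finite input
alphabet. Only the uniformity needs to be checked. Let $P_X^*$
maximize $I(X;Y)$, and let $P_Y^*$ be its output density. The
derivative of the mutual information from $P_X^*$ toward the point
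mass at any $x$ is nonpositive. This gives the usual optimality
condition \cite[Theorem~4.5.1]{Gallager},
\begin{equation}\label{eq:KKT}
\KL\big(W_N(\cdot|x)\Vert P_Y^*\big)\le N^2\mathcal C_N
\quad\text{for every }x.
\end{equation}

Both $W_N(\cdot|x)$ and $P_Y^*$ are mixtures of Gaussian product
densities with variance $\sigma^2$ and means in $\{R_0,R_0',R_1\}$.
These three values differ by at most $4\gamma\sigma$. Given $X=x$ and
$\Phi$, compare any such density with the true conditional density of
$Y$. The logarithm of their ratio at $Y$ has absolute value at most
\[
\Sigma=\sum_{m,n}\big(8\gamma^2+4\gamma|Z_{m,n}|/\sigma\big).
\]
The same bound holds for mixtures, so
$|\log(W_N(Y|x)/P_Y^*(Y))|\le2\Sigma$. Also
$\E\Sigma^2\le(8\gamma^2+4\gamma)^2N^4$.

It follows that, for any codeword $(x_1,\dots,x_T)$, the variable
\[
\frac1{TN^2}\sum_{t=1}^T\log\frac{W_N(Y_t|x_t)}{P_Y^*(Y_t)}
\]
has variance at most $4(8\gamma^2+4\gamma)^2/T$. By \eqref{eq:KKT},
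its mean is at most $\mathcal C_N$. If the $x_t$ are instead drawn
independently from $P_X^*$, the same variance bound holds and the mean
equals $\mathcal C_N$. Fix $\delta>0$, and apply \eqref{eq:ach} and
\eqref{eq:conv} with $\tau=\delta TN^2$ and
$\widetilde P=(P_Y^*)^{\otimes T}$. Chebyshev's inequality shows that
\[
\Big|\frac{\log M^*(N,T,\epsilon)}{TN^2}-\mathcal C_N\Big|\le3\delta
\]
once $T$ exceeds a threshold that depends only on $\gamma$,
$\epsilon$, and $\delta$. \myQED

\end{document}
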